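\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\bk{\mathbf{k}}
\newcommand{\Kb}{{\overline{K}}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\tr}{{\mathsf{tr}}}
\newcommand{\Stab}{{\mathsf{Stab}}}

\numberwithin{equation}{section}

\begin{document}

\title[The geometric Bogomolov conjecture in characteristic zero]
{A short proof of the geometric Bogomolov conjecture in characteristic zero}
\author{Claude}
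\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the geometric Bogomolov conjecture in characteristic
zero, a theorem of Cantat, Gao, Habegger and Xie. Their study of monodromy is
replaced by a local argument based on the identity theorem for holomorphic
functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The geometric Bogomolov conjecture}

\subsubsection{Small and special subvarieties}

Throughout, $K$ is the function field of an irreducible normal projective
variety $B$ of dimension $m\geq 1$ over an algebraically closed field $\bk$, and
$A$ is a $g$-dimensional abelian variety over $K$. An ample line bundle $M$ on
$B$ and a symmetric ample line bundle $L$ on $A$ determine a N\'eron--Tate
height $\hat h=\hat h_L$ on $A(\Kb)$. Subvarieties are always closed and
irreducible. A subvariety $X$ of $A_\Kb$ is {\bf small} if
\[
X_\epsilon=\{x\in X(\Kb)\;;\;\hat h(x)<\epsilon\}
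\]
is Zariski dense in $X$ for every $\epsilon>0$.

The trace of $A_\Kb$ is an abelian variety $A^{\Kb/\bk}$ over $\bk$, equipped
with a homomorphism $\tr\colon (A^{\Kb/\bk})_\Kb\to A_\Kb$. It is characterized
by the following property: if $C$ is an abelian variety over $\bk$, every
homomorphism $C_\Kb\to A_\Kb$ equals $\tr\circ j_\Kb$ for a unique homomorphism
$j\colon C\to A^{\Kb/\bk}$. One calls $X$ {\bf special} if
\[
X=\tr(Y_\Kb)+A_1+\tau,
\]
where $Y$ is a subvariety of $A^{\Kb/\bk}$, $A_1$ is an abelian subvariety of
$A_\Kb$, and $\tau$ is a torsion point.

\subsubsection{The theorem}

Special subvarieties are small. The converse is the geometric Bogomolov
conjecture, formulated by Yamaki \cite[Conjecture 0.3]{Yamaki2013} on the model
of the theorem of Ullmo \cite{Ullmo} and Zhang \cite{Zhang1998} over number
fields. We give a new proof of the main result of \cite{CGHX}.

\begin{thmA}[Cantat, Gao, Habegger, Xie]
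If $\bk$ has characteristic $0$, every small subvariety of $A_\Kb$ is special.
\end{thmA}

\subsubsection{Historical note}

Gubler \cite{Gubler} settled the case of abelian varieties with a place of
totally degenerate reduction, and Cinkir \cite{Cinkir} that of curves in their
Jacobians when $m=1$ and the characteristic is $0$. Yamaki reduced the conjecture
to abelian varieties with trivial trace and everywhere good reduction
\cite{Yamaki2018}, and proved it for curves and divisors \cite{Yamaki2017}.

Betti coordinates and their monodromy entered the subject with Habegger's work on
powers of an elliptic curve \cite{Habegger}. Combining them with o-minimal point
counting, Gao and Habegger \cite{GH} obtained Theorem~A for $m=1$. The proof for
all $m$ in \cite{CGHX} uses instead Deligne's theorems on semi-simplicity and on
the fixed part, results of Muchnik and of Guivarc'h and Starkov on orbit closures
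in tori, and subanalytic geometry.

Two later proofs also cover positive characteristic, which ours does not. Xie and
Yuan \cite{XY} rely on Yamaki's reduction, hence on non-archimedean
equidistribution, and on the Manin--Mumford theorem. Lin, Lu and Yap \cite{LLY}
work over globally valued fields; they use Arakelov theory on adelic curves,
non-archimedean canonical measures and Moret-Bailly's key formula.

\subsection{An overview of the proof}

\subsubsection{Conventions}\label{par:conventions}

Henceforth $\bk$ has characteristic $0$. We may replace $L$ and $M$ by powers. We
may also replace $K$ by a finite extension, $B$ by its normalization in that
extension, and $M$ by its pull-back. These operations multiply $\hat h$ by a
positive constant.

Let $X$ be a subvariety of an abelian variety $A$ over an algebraically closed
field. Its stabilizer is $\Stab(X)=\{a\in A\,;\,a+X=X\}$. We say that $X$
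{\bf generates} $A$ if it lies in no translate of a proper abelian subvariety.
This holds if and only if the sum map $X^r\to A$ is onto for some $r$. (Translate
$X$ so that $0\in X$. The images of the sum maps then increase to a subvariety
$Z$ with $z+Z=Z$ for all $z\in Z$, and $Z$ is the smallest abelian subvariety
containing $X$.) Generating $A$ and having a finite stabilizer are both
insensitive to extensions of the algebraically closed ground field.

\subsubsection{The main ingredients}

A standard use of Poincar\'e's reducibility theorem leaves us with a small
subvariety $X$ that generates $A$ and has a finite stabilizer. We must show that
the pair $(A,X)$ comes from $\bk$. Spread it out to a complex family
$(\sA_b,\sX_b)$. Two nearby fibers $\sA_s$ and $\sA_t$ are canonically isomorphic
as real tori, through a map of the form
\[
z\longmapsto Pz+Q\bar z .
\]

The {\bf first step}, Theorem~B, shows that this map sends an open piece $\Omega$
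of $\sX_s$ into $\sX_t$. The statement and the volume comparison behind it are due
to Cantat, Gao, Habegger and Xie \cite[Theorems B and B$'$]{CGHX}. We give a
complete proof, in the local form that we need.

The {\bf second step}, Theorem~C, is the new one. By the identity theorem, $z$
and $\bar z$ can be moved independently: $Pz+Q\bar w$ lies in $\sX_t$ for all
$z$ and $w$ in $\Omega$. Moving $z$ sweeps out an open piece of $\sX_t$, so moving
$w$ translates $\sX_t$ into itself. As the stabilizer is finite, $Q\bar w$ is
constant, and this forces $Q=0$. Thus $(\sA_s,\sX_s)$ and $(\sA_t,\sX_t)$ are
isomorphic, and we conclude by taking $s$ rational and $t$ generic over a field of
definition.

Separating $z$ from $\bar z$ is a classical device in several complex variables,
where it underlies the theory of Segre varieties \cite{BER}. The general principle
that a horizontal subvariety of general type descends to the constants appears,
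for algebraic differential equations, in Buium's work on Lang's
conjecture~\cite{Buium}.

Beyond basic properties of heights and of abelian varieties, we quote two results,
both of which are also cited in \cite{CGHX}. One is the Gubler--Zhang inequality
(Theorem~\ref{thm:gubler}), a consequence of the Riemann--Roch theorem. The other
is the classical description of the points of height zero
(Theorem~\ref{thm:LN}).

\section{The Betti foliation}\label{sec:betti}

In this section, $\pi\colon\sA^o\to B^o$ is an abelian scheme of relative
dimension $g$ over a smooth complex variety of dimension $m$. We work above a small
coordinate ball $U\subset B^o$ centered at a point $s$. Submanifolds are only
required to be locally closed.

\subsection{Betti coordinates and holonomy}\label{par:holonomy}

Trivialize the bundle of Lie algebras holomorphically over $U$ and choose a basis
of the period lattice. This gives a $g\times 2g$ matrix $\Pi(b)$, holomorphic in
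$b\in U$, such that $\sA_b=\C^g/\Pi(b)\Z^{2g}$. Each $\Pi(b)$ is an $\R$-linear
isomorphism $\R^{2g}\to\C^g$, and the substitution $z=\Pi(b)y$ identifies
$\pi^{-1}(U)$ with $U\times\R^{2g}/\Z^{2g}$. In the {\bf Betti coordinates}
$(b,y)$, multiplication by $n$ is $[n](b,y)=(b,ny)$. The sets $U\times\{y\}$ are
the local leaves of the {\bf Betti foliation}.

For $t\in U$, the {\bf holonomy} $f_t\colon\sA_s\to\sA_t$ is the isomorphism of
real Lie groups $(s,y)\mapsto(t,y)$. It lifts to the $\R$-linear automorphism
$\Pi(t)\circ\Pi(s)^{-1}$ of $\C^g$, which can be written in a unique way as
\begin{equation}\label{eq:PQ}
z\longmapsto P_tz+Q_t\bar z
\end{equation}
with complex $g\times g$ matrices $P_t$ and $Q_t$. These depend continuously on
$t$, and $P_s$ is the identity. Hence \emph{$P_t$ is invertible for $t$ close
to $s$}.

\subsection{A criterion for invariance}

Consider the vector of $1$-forms
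\[
(\theta_1,\dots,\theta_g)^{\top}=\Pi(b)\,dy=dz-(d\Pi)\,y .
\]
By the first expression, the $\theta_j$ are well defined on $\pi^{-1}(U)$, satisfy
$[n]^*\theta_j=n\theta_j$, and vanish simultaneously exactly on the vectors tangent
to the leaves. By the second, they have type $(1,0)$. Therefore
\[
\omega=i\sum_{j=1}^g\theta_j\wedge\overline{\theta_j}
\]
is a semi-positive $(1,1)$-form, positive on the fibers of $\pi$, and
$[n]^*\omega=n^2\omega$. It is a local substitute for the Betti form of
Mok~\cite{Mok}; we do not need it to be closed.

\begin{lem}\label{lem:criterion}
Let $\sV\subset\pi^{-1}(U)$ be a complex submanifold of dimension $d+m$ on which
$\pi$ is a submersion, and let $\nu$ be a K\"ahler form on $U$. Suppose that
$\omega^{d+1}\wedge(\pi^*\nu)^{m-1}$ restricts to zero on $\sV$. Then each point of
$\sV_s=\sV\cap\sA_s$ has an open neighborhood $\Omega$ in $\sV_s$ such that
$f_t(\Omega)\subset\sV$ for all $t$ close to $s$.
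\end{lem}

\begin{proof}
Let $x\in\sV$. The space $T=T_x\sV\cap\ker d\pi$ has dimension $d$, and $\omega$ is
positive on it. So $T_x\sV=T\oplus N$, where $N$ is the orthogonal of $T$ for
$\omega$. On $N$ the form $\pi^*\nu$ is positive; let
$\lambda_1,\dots,\lambda_m\geq0$ be the eigenvalues of $\omega|_N$ with respect to
it. In a basis of $T_x\sV$ that diagonalizes both forms, one sees that
$\omega^{d+1}\wedge(\pi^*\nu)^{m-1}$ is $\lambda_1+\dots+\lambda_m$ times a volume
form. Hence all $\lambda_j$ vanish, and $N$ is tangent to the leaf through $x$.
Having dimension $m$, it is the whole tangent space of that leaf.

It follows that the $2m$ real coordinate vector fields of $U$, viewed on
$U\times\R^{2g}/\Z^{2g}$, are tangent to $\sV$. Their flows preserve $\sV$ locally,
and $f_t$ is obtained by composing these flows.
\end{proof}

\section{Small points and the Betti foliation}\label{sec:small}

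\subsection{Smallness and homomorphisms}

The next lemma is well known.

\begin{lem}\label{lem:functorial}
Smallness does not depend on $L$. A homomorphism $\varphi\colon A'\to A$ of abelian
varieties over $\Kb$ maps small subvarieties to small subvarieties. If $\varphi$ is
an isogeny and $X\subset A$ is small, every irreducible component $X'$ of
$\varphi^{-1}(X)$ is small and satisfies $\varphi(X')=X$.
\end{lem}

\begin{proof}
Let $L'$ be symmetric and ample on $A'$. For a large integer $c$, the line bundle
$(L')^{\otimes c}\otimes\varphi^*L^{-1}$ is ample, so
$\hat h_L\circ\varphi\leq c\,\hat h_{L'}$. This gives the second assertion and, with
$\varphi$ the identity, the first. An isogeny is finite and \'etale, so it maps $X'$
onto $X$ and $\dim X'=\dim X$. With $L'=\varphi^*L$ we have
$\varphi(X'_\epsilon)=X_\epsilon$, so $X'_\epsilon$ is Zariski dense in $X'$.
\end{proof}

\subsection{The Gubler--Zhang inequality}

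We may suppose that $L$ and $M$ are very ample. Embed $A$ in $\mathbf{P}^N_K$ by
means of $L$, let $\sA$ be its closure in $\mathbf{P}^N\times B$, and let
$\pi\colon\sA\to B$ be the projection. The line bundle
$\sL=\mathcal{O}(1)\otimes\pi^*M$ is very ample on $\sA$ and extends $L$. Together
with $M$, it defines a Weil height $h$ on $A(\Kb)$, and $|h-\hat h|\leq c_0$ for some
constant $c_0$. Here is Gubler's function field version of Zhang's inequality
\cite{Zhang1995}, in the case of a height given by a model.

\begin{thm}[{\cite[Lemma 4.1]{Gubler}}]\label{thm:gubler}
Let $Z\subset A$ be a subvariety of dimension $d$, with closure $\sZ$ in $\sA$. If
the points $x\in Z(\Kb)$ with $h(x)\leq c$ are Zariski dense in $Z$, then
\[
\bigl(\sL^{d+1}\cdot(\pi^*M)^{m-1}\cdot\sZ\bigr)\leq(d+1)\,c\,\deg_L(Z).
\]
\end{thm}

For the rest of this section, $X$ is a small subvariety of $A_\Kb$, of dimension
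$d$, which is defined over $K$. Let $\sX$ and $\sZ_n$ be the closures of $X$ and
$[n]X$ in $\sA$, and let $\delta_n$ be the degree of $[n]\colon X\to[n]X$. Each
$[n]X$ is small, so Theorem~\ref{thm:gubler} applies to it with $c=c_0+1$. Since
$\delta_n\deg_L([n]X)=n^{2d}\deg_L(X)$, there is a constant $c_1$ such that
\begin{equation}\label{eq:growth}
\delta_n\bigl(\sL^{d+1}\cdot(\pi^*M)^{m-1}\cdot\sZ_n\bigr)\leq c_1n^{2d}
\qquad\text{for all } n\geq1 .
\end{equation}

\subsection{Passing to the complex numbers}\label{par:complex}

Choose a smooth dense open subset $B^o\subset B$ over which $\sA^o=\pi^{-1}(B^o)$ is
an abelian scheme, and put $\sX^o=\sX\cap\sA^o$. The varieties $B$, $B^o$, $\sA$,
$\sX$, their projective embeddings, the map $\pi$ and the group law are all defined
over a countable algebraically closed subfield $\bk_0$ of $\bk$. So is $\sZ_n$, which
is the closure of $[n]\sX^o$. From here on we regard these objects as defined over
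$\bk_0$, while $K$, $A$ and $X$ keep their meaning. The generic fiber $(A_0,X_0)$ of
$(\sA,\sX)$ is then defined over the subfield $K_0=\bk_0(B)$ of $K$, and
\begin{equation}\label{eq:descent}
(A,X)=(A_0,X_0)\otimes_{K_0}K .
\end{equation}

Fix an embedding $\bk_0\subset\C$. For $b\in B^o(\C)$, we write $\sA_b$ and $\sX_b$
for the complex fibers. Degrees and intersection numbers are unchanged by the
extensions $\bk_0\subset\bk$ and $\bk_0\subset\C$, so \eqref{eq:growth} also holds
over $\C$. Let $\sV\subset\sX^o$ be the locus where the morphism $\sX^o\to B^o$ is
smooth. It is a dense Zariski open subset, defined over $\bk_0$.

\subsection{Invariance under the holonomy}

\begin{thmB}
Let $X$ be small, let $p\in\sV(\C)$, and put $s=\pi(p)$. There is a neighborhood
$\Omega$ of $p$ in $\sV_s$, open for the euclidean topology, such that
$f_t(\Omega)\subset\sX_t$ for all $t\in B^o(\C)$ close to $s$.
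\end{thmB}

\begin{proof}
Let $\alpha$ and $\nu$ be Fubini--Study forms representing $c_1(\sL)$ and $c_1(M)$.
Take $U$ and $\omega$ as in Section~\ref{sec:betti}. Since $\pi$ is proper and
$\alpha$ is positive, after shrinking $U$ we have $\omega\leq c_2\alpha$ on
$\pi^{-1}(U)$ for some $c_2>0$. Pulling back by $[n]$ gives
$n^2\omega\leq c_2[n]^*\alpha$ on $\pi^{-1}(U)$. All these forms are semi-positive
and $\pi\circ[n]=\pi$, so
\begin{align*}
n^{2d+2}\int_{\sV(\C)\cap\pi^{-1}(U)}\omega^{d+1}\wedge(\pi^*\nu)^{m-1}
&\leq c_2^{d+1}\int_{\sX^o(\C)}[n]^*\bigl(\alpha^{d+1}\wedge(\pi^*\nu)^{m-1}\bigr)\\
&=c_2^{d+1}\,\delta_n\bigl(\sL^{d+1}\cdot(\pi^*M)^{m-1}\cdot\sZ_n\bigr).
\end{align*}
By \eqref{eq:growth}, the last term is $O(n^{2d})$. The integral on the left is
therefore zero. Its integrand is continuous and non-negative, so it vanishes
identically, and Lemma~\ref{lem:criterion} applies.
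\end{proof}

\section{Real linear maps and subvarieties of complex tori}\label{sec:rigidity}

This section concerns a single complex abelian variety, and is independent of
Sections~\ref{sec:betti} and~\ref{sec:small}.

\begin{thmC}
Let $\C^g/\Lambda$ be an abelian variety, with projection
$\rho\colon\C^g\to\C^g/\Lambda$. Let $Z$ be a subvariety of dimension $d$ that
generates $\C^g/\Lambda$ and has a finite stabilizer. Let $P$ and $Q$ be complex
$g\times g$ matrices, with $P$ invertible. Suppose that there is a non-empty complex
submanifold $\Omega\subset\C^g$ of dimension $d$ such that
\[
\rho(Pz+Q\bar z)\in Z\qquad\text{for all } z\in\Omega .
\]
Then $Q=0$.
\end{thmC}

\begin{proof}
Shrinking $\Omega$, we may assume that it is the image of the unit ball
$\Delta\subset\C^d$ by a holomorphic embedding $\varphi$. The map
\[
F(u,v)=\rho\bigl(P\varphi(u)+Q\,\overline{\varphi(\bar v)}\bigr)
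\]
is holomorphic on $\Delta\times\Delta$, and $F(u,\bar u)\in Z$ for all $u$. Let
$\psi$ be a holomorphic function near $F(0,0)$ that vanishes on $Z$. The power series
$\psi\circ F=\sum c_{IJ}u^Iv^J$ vanishes for $v=\bar u$, and applying
$\partial_u^I\partial_{\bar u}^J$ at the origin shows that every $c_{IJ}$ is zero.
Thus the closed analytic subset $F^{-1}(Z)$ of $\Delta\times\Delta$ has an interior
point, so it is all of $\Delta\times\Delta$. In other words,
\begin{equation}\label{eq:separate}
E_w:=\rho(P\Omega+Q\bar w)\subset Z\qquad\text{for every } w\in\Omega .
\end{equation}

Since $P$ is invertible, $E_w$ is an immersed complex manifold of dimension $d$, and
so it is Zariski dense in $Z$. Fix $w_0\in\Omega$. The translation by
$\rho(Q\bar w-Q\bar w_0)$ maps $E_{w_0}$ onto $E_w$, hence $Z$ onto $Z$. The
continuous map $w\mapsto Q\bar w-Q\bar w_0$ therefore sends the connected set
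$\Omega$ into the discrete set $\rho^{-1}(\Stab(Z))$. We conclude that $Q\bar w$, and
with it $\overline{Q}w$, is constant on $\Omega$.

Let $\ell$ be a row of the matrix $\overline{Q}P^{-1}$, viewed as a complex linear
form on $\C^g$. It is constant on $P\Omega+Q\bar w_0$. So the invariant holomorphic
$1$-form $d\ell$ restricts to zero on the non-empty open subset $E_{w_0}\cap Z^{reg}$
of the connected manifold $Z^{reg}$, hence on all of $Z^{reg}$. Its pull-back by the
sum map $(Z^{reg})^r\to\C^g/\Lambda$ is the sum of its pull-backs by the $r$
projections, and vanishes too. For large $r$ the sum map is dominant, because $Z$
generates $\C^g/\Lambda$, and is thus a submersion at some point. Hence $\ell=0$.
This holds for every row, so $Q=0$.
\end{proof}

\begin{rem}
None of the three hypotheses can be dropped. For the stabilizer, take
$Z=\C^g/\Lambda$; for generation, take $Z$ to be a point; for the invertibility of
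$P$, take the map $z\mapsto\bar z$.
\end{rem}

\section{Proof of Theorem~A}

\subsection{Generating subvarieties with finite stabilizer}

\begin{pro}\label{pro:constant}
Let $X$ be a small subvariety of $A_\Kb$ that generates $A_\Kb$ and has a finite
stabilizer. There are an abelian variety $C$ over $\bk$, a subvariety $Y\subset C$,
and an isomorphism of abelian varieties $C_\Kb\to A_\Kb$ that maps $Y_\Kb$ onto $X$.
\end{pro}

\begin{proof}
After a finite extension, $X$ is defined over $K$, and we use the notation of
Section~\ref{par:complex}. Pick $p\in\sV(\bk_0)$ and put $s=\pi(p)$. Let $C_0$ be the
fiber of $\sA$ above $s$, an abelian variety over $\bk_0$. The fiber of $\sX$ above
$s$ is smooth of dimension $d$ at $p$; let $Y_0\subset C_0$ be its irreducible
component through $p$. Let $\Omega$ be given by Theorem~B. We may take it connected;
it is then contained and Zariski dense in $Y_0\otimes\C$.

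As $\bk_0$ is countable, Baire's theorem provides points $t\in B^o(\C)$, arbitrarily
close to $s$, that lie on no proper subvariety defined over $\bk_0$. Choose one for
which $P_t$ is invertible and $f_t(\Omega)\subset\sX_t$. Evaluation at $t$ is an
embedding $K_0\to\C$ over $\bk_0$, which we extend to the algebraic closure
$\overline{K_0}$ of $K_0$ in $\Kb$. For this embedding,
\[
(\sA_t,\sX_t)=(A_0,X_0)\otimes_{K_0}\C .
\]
Comparing with \eqref{eq:descent}, we see that $\sX_t$ is irreducible of dimension
$d$, generates $\sA_t$, and has a finite stabilizer.

Apply Theorem~C to $\sX_t$, to the map \eqref{eq:PQ}, and to the preimage of $\Omega$
in $\C^g$. We get $Q_t=0$. So $f_t$ is holomorphic, and is an isomorphism of complex
abelian varieties
\[
f_t\colon C_0\otimes_{\bk_0}\C\longrightarrow A_0\otimes_{K_0}\C .
\]
It maps $\Omega$ into $\sX_t$. By Zariski density and equality of dimensions, it maps
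$Y_0\otimes\C$ onto $X_0\otimes\C$.

The source and the target of $f_t$ come from abelian varieties over
$\overline{K_0}$. The graph of $f_t$ is the Zariski closure of its torsion points,
which are all rational over $\overline{K_0}$. Hence $f_t$ comes from an isomorphism
$C_0\otimes\overline{K_0}\to A_0\otimes\overline{K_0}$, and this isomorphism maps
$Y_0\otimes\overline{K_0}$ onto $X_0\otimes\overline{K_0}$. Extending scalars from
$\overline{K_0}$ to $\Kb$ proves the proposition, with $C=C_0\otimes_{\bk_0}\bk$ and
$Y=Y_0\otimes_{\bk_0}\bk$.
\end{proof}

\subsection{The general case}

We recall a classical consequence of the Lang--N\'eron theorem; see
\cite[Chapter 6, Theorem 5.4]{Lang} or \cite[Theorem 9.15]{Conrad}.

\begin{thm}\label{thm:LN}
If $a\in A(\Kb)$ satisfies $\hat h(a)=0$, some positive multiple of $a$ belongs to
$\tr(A^{\Kb/\bk}(\bk))$.
\end{thm}

Let $X$ be any small subvariety of $A_\Kb$. Let $A_1$ be the neutral component of
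$\Stab(X)$, and let $G$ be the smallest abelian subvariety of which a translate
contains $X$. Then $A_1\subset G$. By Poincar\'e's reducibility theorem, there are
abelian subvarieties $A_2\subset G$ and $A_3\subset A_\Kb$ such that the sum maps
\[
A_1\times A_2\longrightarrow G\qquad\text{and}\qquad
\sigma\colon A_1\times A_2\times A_3\longrightarrow A_\Kb
\]
are isogenies. Let $X'$ be an irreducible component of $\sigma^{-1}(X)$. The
connected group $A_1$ preserves $\sigma^{-1}(X)$, hence also $X'$. The projection of
$X'$ to $A_3$ lies in a fiber of the isogeny $A_3\to A_\Kb/G$, so it is a point $a$.
Thus $X'=A_1\times X_2\times\{a\}$ for some subvariety $X_2$ of $A_2$. By
Lemma~\ref{lem:functorial}, $X'$ and its projections $X_2$ and $\{a\}$ are small, and
\[
X=A_1+X_2+a .
\]

The stabilizer of $X_2$ is contained in the finite group $\Stab(X)\cap A_2$, and $X_2$
generates $A_2$ by minimality of $G$. Apply Proposition~\ref{pro:constant} to
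$X_2\subset A_2$, after a finite extension of $K$ over which $A_2$ is defined. The
resulting homomorphism $C_\Kb\simeq A_2\subset A_\Kb$ equals $\tr\circ j_\Kb$ for some
$j\colon C\to A^{\Kb/\bk}$, so $X_2=\tr(j(Y)_\Kb)$.

Finally $\hat h(a)=0$, because $\{a\}$ is small. As the group $A^{\Kb/\bk}(\bk)$ is
divisible, Theorem~\ref{thm:LN} gives $a=\tr(c)+\tau$, with
$c\in A^{\Kb/\bk}(\bk)$ and $\tau$ a torsion point. Therefore
\[
X=\tr\bigl((j(Y)+c)_\Kb\bigr)+A_1+\tau
\]
is special, and Theorem~A is proved. \qed

\begin{thebibliography}{99}

\bibitem{BER}
M.~S. Baouendi, P.~Ebenfelt and L.~P. Rothschild,
\emph{Real submanifolds in complex space and their mappings},
Princeton University Press, 1999.

\bibitem{Buium}
A.~Buium,
Intersections in jet spaces and a conjecture of S.~Lang,
\emph{Ann. of Math. (2)} 136 (1992), 557--567.

\bibitem{CGHX}
S.~Cantat, Z.~Gao, P.~Habegger and J.~Xie,
The geometric Bogomolov conjecture,
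\emph{Duke Math. J.} 170 (2021), 247--277.
Theorem labels refer to arXiv:1809.00848.

\bibitem{Cinkir}
Z.~Cinkir,
Zhang's conjecture and the effective Bogomolov conjecture over function fields,
\emph{Invent. Math.} 183 (2011), 517--562.

\bibitem{Conrad}
B.~Conrad,
Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem,
\emph{Enseign. Math. (2)} 52 (2006), 37--108.

\bibitem{GH}
Z.~Gao and P.~Habegger,
Heights in families of abelian varieties and the geometric Bogomolov conjecture,
\emph{Ann. of Math. (2)} 189 (2019), 527--604.

\bibitem{Gubler}
W.~Gubler,
The Bogomolov conjecture for totally degenerate abelian varieties,
\emph{Invent. Math.} 169 (2007), 377--400.

\bibitem{Habegger}
P.~Habegger,
Special points on fibered powers of elliptic surfaces,
\emph{J. Reine Angew. Math.} 685 (2013), 143--179.

\bibitem{Lang}
S.~Lang,
\emph{Fundamentals of Diophantine geometry},
Springer, 1983.

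\bibitem{LLY}
A.~Lin, F.~Lu and J.~W. Yap,
Uniform height gaps in arbitrary characteristics,
preprint, arXiv:2610.11905, 2026.

\bibitem{Mok}
N.~Mok,
Aspects of K\"ahler geometry on arithmetic varieties,
in \emph{Several complex variables and complex geometry, Part 2},
Proc. Sympos. Pure Math. 52, Amer. Math. Soc., 1991, 335--396.

\bibitem{Ullmo}
E.~Ullmo,
Positivit\'e et discr\'etion des points alg\'ebriques des courbes,
\emph{Ann. of Math. (2)} 147 (1998), 167--179.

\bibitem{XY}
J.~Xie and X.~Yuan,
Geometric Bogomolov conjecture in arbitrary characteristics,
\emph{Invent. Math.} 229 (2022), 607--637.

\bibitem{Yamaki2013}
K.~Yamaki,
Geometric Bogomolov conjecture for abelian varieties and some results for those
with some degeneration (with an appendix by W.~Gubler),
\emph{Manuscripta Math.} 142 (2013), 273--306.

\bibitem{Yamaki2017}
K.~Yamaki,
Non-density of small points on divisors on abelian varieties and the Bogomolov
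conjecture,
\emph{J. Amer. Math. Soc.} 30 (2017), 1133--1163.

\bibitem{Yamaki2018}
K.~Yamaki,
Trace of abelian varieties over function fields and the geometric Bogomolov
conjecture,
\emph{J. Reine Angew. Math.} 741 (2018), 133--159.

\bibitem{Zhang1995}
S.~Zhang,
Small points and adelic metrics,
\emph{J. Algebraic Geom.} 4 (1995), 281--300.

\bibitem{Zhang1998}
S.~Zhang,
Equidistribution of small points on abelian varieties,
\emph{Ann. of Math. (2)} 147 (1998), 159--165.

\end{thebibliography}

\end{document}
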